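# Bounding the de Broglie–Bohm Momentum by the Copenhagen Momentum Distribution: Sharp Results beyond the Variance

Claude

*Autonomous unpublished manuscript*

## Abstract

The momentum operator can be split into two nonlinear parts, which multiply the wave function by the Bohmian momentum $p_R$ and by an imaginary local momentum $ip_I$. The Copenhagen statistics are known to fix the mean of $p_R$ and to bound the second moments of both parts. We determine how much further this control extends. The $q$-th absolute moment of either part is bounded by a multiple of the $q$-th absolute Copenhagen moment exactly when $2\le q<3$, and we find the growth rate of the best constants. At third order we prove a substitute inequality with best constant $\pi/2$. If the measured momentum is confined to $[-K,K]$, the third absolute moment of $p_R$ is at most $K^3$, and no higher moment is bounded. This follows from a sharp convex-order inequality for the pair $(p_R,p_I)$, and it gives cubic bounds on the probabilities of superoscillation and backflow. The results allow nodes, spin, many particles and mixed states.

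## 1. Introduction

"How fast can a Bohmian electron move if every measurement of its momentum gives a small value?" There is no pointwise answer, because the momentum in Bohm's theory [1] can be arbitrarily large near an almost-node of the wave function. The same effect produces superoscillation [2] and quantum backflow [3]. A statistical answer is possible, and this paper gives it.

Khondker [4] related the causal and orthodox interpretations by writing the momentum operator as a sum of two nonlinear operators $\hat p_R+i\hat p_I$. He showed that $\hat p_R$ commutes with position and has the orthodox expectation value. He later treated nodes and expressed the mean quantum potential through the second moment of $p_I$ [5]. The two fields are the real and imaginary parts of a weak value [6]. Their second moments add up to the orthodox one, as shown by Hall [7] and recently discussed in Bohmian terms by Ye [8]. Mandel [9] gave the corresponding identity for instantaneous frequency. These comparisons stop at second order. The superoscillation literature supplies distributions for random waves [10], costs of prescribed oscillations [2] and weighted criteria [11]. We know of no earlier bound of order greater than two that holds for all states.

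Several mathematical works are related to our method. Lions and Villani [12] estimated quotients of powers of $f'$ and $f$ for nonnegative $f$. Our threshold $q=3$ corresponds to the Sobolev exponent $3/2$, which Bourdaud and Meyer [13] identified for the map $f\mapsto|f|$. Hezari and Sogge [14] bounded the integral of $|\nabla f|^2$ over the nodal set of an eigenfunction, a quantity closely related to our third moment. Lei and Zhang [15] and Zhang [16] proved sharp integral inequalities for polynomials with unimodular zeros. The Green identity in Appendix A is a half-plane version of the exponent-two case of Zhang's boundary-to-area identity. Our functional, kernel and positivity argument are different.

## 2. Overview of the Local Momentum Operators

We set $\hbar=1$. A state is a normalized function $\psi\in L^2(\mathbb R^d;\mathcal H)$. Here $\mathbb R^d$ is the configuration space, and the separable Hilbert space $\mathcal H$ carries the spin or purifies a mixed state. Fix a unit vector $e$, put $\hat p=-i\,e\cdot\nabla$, and assume $\hat p\psi\in L^2$. With $\rho(x)=\|\psi(x)\|_{\mathcal H}^2$, the local momenta are

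$$
p_R(x)+ip_I(x)=\frac{(\psi(x),\hat p\psi(x))_{\mathcal H}}{\rho(x)}\qquad\text{where }\rho(x)>0. \tag{2.1}
$$

For a scalar wave function $\psi=Re^{iS}$, these are the fields $p_R=e\cdot\nabla S$ and $p_I=-e\cdot\nabla R/R$ of [4].

The causal and Copenhagen averages are written, respectively, as

$$
\mathbb E\,\Phi(p_R,p_I)=\int\rho\,\Phi(p_R,p_I)\,dx,\qquad
\langle g(\hat p)\rangle=\int g(e\cdot k)\,\|\hat\psi(k)\|_{\mathcal H}^2\,dk. \tag{2.2}
$$

The Fourier transform is unitary. In this notation the known relations [4, 5, 7] are

$$
\mathbb E\,p_R=\langle\hat p\rangle,\qquad \mathbb E\,p_I=0,\qquad \mathbb E(p_R^2+p_I^2)\le\langle\hat p^2\rangle, \tag{2.3}
$$

with equality in the last relation for scalar states.

The nonlinear operator $\hat p_R:\psi\mapsto p_R\psi$ commutes with multiplication by real functions. Its $n$-th power therefore sends $\psi$ to $p_R^n\psi$ wherever it is defined. Thus the moments of $p_R$ are the expectation values of the powers of this operator. For $p_I$ we always mean moments of the field.

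## 3. New Momentum Inequalities

We extend Eq. (2.3) in three directions:

1. **The range of exponents:** which Copenhagen moments control the local moments of the same order.
2. **The critical exponent:** what replaces this control at third order.
3. **Bounded momentum:** the exact bounds when all measured momenta lie in an interval.

**Definition:** Let $T$ be a random variable, independent of the position, with density $\frac2\pi(1+s^2)^{-2}$. It has mean $0$ and variance $1$. The beta integral gives

$$
\tau_q:=\mathbb E|T|^q=\frac{q-1}{\sin\left(\pi(3-q)/2\right)}\quad(1<q<3),\qquad \tau_1=\frac2\pi. \tag{3.1}
$$

We combine the two local momenta into one real random variable,

$$
X=p_R\,T-p_I. \tag{3.2}
$$

**Theorem 1 (the range of exponents):** *For $q>0$, let $A_q$ and $B_q$ be the smallest constants such that every state satisfies*

$$
\mathbb E|p_R|^q\le A_q\langle|\hat p|^q\rangle,\qquad \mathbb E|p_I|^q\le B_q\langle|\hat p|^q\rangle .
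$$

*Each constant is finite if and only if $2\le q<3$. There are absolute constants $c,C>0$ such that, in this range,*

$$
\frac{c}{3-q}\le A_q\le\frac{C}{3-q},\qquad \frac{c}{(3-q)^2}\le B_q\le\frac{C}{(3-q)^2}. \tag{3.3}
$$

**Theorem 2 (the critical exponent):** *Every state satisfies*

$$
\mathbb E|p_R|^3\le\frac\pi2\,\langle\hat p^2\rangle^{1/2}\langle\hat p^4\rangle^{1/2}, \tag{3.4}
$$

*and the constant $\pi/2$ cannot be lowered.*

**Theorem 3 (bounded momentum):** *Suppose that the Copenhagen distribution of $\hat p$ is supported in $[-K,K]$.*

*(a) For every convex function $\varphi:\mathbb R\to\mathbb R$,*

$$
\mathbb E\,\varphi(X)\le\mathbb E\,\varphi(KT). \tag{3.5}
$$

*The right side is the supremum of the left side over such states.*

*(b) The Bohmian momentum satisfies*

$$
\mathbb E|p_R|^3\le K\langle\hat p^2\rangle\le K^3. \tag{3.6}
$$

*(c) Over all such states,*

$$
\sup\mathbb E|p_R|^q=\begin{cases}K^q,&0<q\le3,\\ \infty,&q>3,\end{cases}
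\qquad
\sup\mathbb E|p_I|^q=\begin{cases}\tau_qK^q,&1\le q<3,\\ \infty,&q\ge3.\end{cases}
$$

*Moreover, $\sup\mathbb E|p_R+ip_I|^q=\tau_qK^q$ for $2\le q<3$.*

Sections 4 and 5 prove the upper bounds, and Appendix B proves their optimality. Two lemmas reduce the upper bounds to statements about real functions of one variable. For such a function $f$ we write

$$
I_\varphi(f)=\int_{\{f\ne0\}}f^2\,\varphi(f'/f)\,dx .
$$

**Lemma 1 (reduction to the line):** *Let $\Phi:\mathbb R^2\to[0,\infty]$ be convex and lower semicontinuous, and let $g:\mathbb R\to[0,\infty]$ be measurable. If $\int\rho\,\Phi(p_R,p_I)\,dx\le\int g|\hat\psi|^2dk$ for all scalar $\psi\in H^1(\mathbb R)$, then $\mathbb E\,\Phi(p_R,p_I)\le\langle g(\hat p)\rangle$ for every state.*

**Proof:** Expand $\psi$ in an orthonormal basis of $\mathcal H$, with components $\psi_\alpha$. By Eq. (2.1), $(p_R,p_I)$ is the average of the local momenta of the components with weights $|\psi_\alpha|^2/\rho$. Jensen's inequality gives $\rho\,\Phi(p_R,p_I)\le\sum_\alpha|\psi_\alpha|^2\Phi(p_{R,\alpha},p_{I,\alpha})$. Apply the hypothesis to each component on almost every line parallel to $e$. Then sum over $\alpha$ and integrate over the lines. ∎

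A bounded momentum range is imposed by taking $g=\infty$ outside $[-K,K]$, with $0\cdot\infty=0$.

**Lemma 2 (averaging over the phase):** *Let $\psi\in H^1(\mathbb R)$ be scalar and put $f_\theta=\operatorname{Im}(e^{-i\theta}\psi)$. For every Borel function $\varphi\ge0$ and every even $g\ge0$,*

$$
\int\rho\;\mathbb E_T\,\varphi(p_RT-p_I)\,dx=\frac2\pi\int_0^\pi I_\varphi(f_\theta)\,d\theta, \tag{3.7}
$$

$$
\int g|\hat\psi|^2dk=\frac2\pi\int_0^\pi\!\!\int g|\hat f_\theta|^2dk\,d\theta, \tag{3.8}
$$

*where $\mathbb E_T$ averages over $T$ only.*

**Proof:** At a point where $\psi\ne0$, write $e^{-i\theta}\psi=\sqrt\rho\,e^{i\alpha}$. Since $\psi'=(ip_R-p_I)\psi$,

$$
f_\theta^2=\rho\sin^2\alpha,\qquad f_\theta'/f_\theta=p_R\cot\alpha-p_I .
$$

Under the measure $\frac2\pi\sin^2\alpha\,d\alpha$ on an interval of length $\pi$, $\cot\alpha$ has the law of $T$. This gives Eq. (3.7).

Write $\psi=a+ib$ with $a,b$ real, so that $f_\theta=b\cos\theta-a\sin\theta$. Then

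$$
\frac2\pi\int_0^\pi|\hat f_\theta(k)|^2d\theta=|\hat a(k)|^2+|\hat b(k)|^2=\tfrac12\left(|\hat\psi(k)|^2+|\hat\psi(-k)|^2\right),
$$

which gives Eq. (3.8). ∎

**Recovering the two momenta from $X$:** For real $u,v$ and $q\ge1$,

$$
\mathbb E_T|vT-u|^q\ge|u|^q,\qquad \mathbb E_T|vT-u|^q\ge\mathbb E|T|^q\,|v|^q. \tag{3.9}
$$

The first bound is Jensen's inequality. The second holds because $vT$ is half the difference of $vT-u$ and $-vT-u$, which have the same law. Since $\mathbb E_T(vT-u)^2=u^2+v^2$, we also have

$$
\mathbb E_T|vT-u|^q\ge(u^2+v^2)^{q/2}\qquad(q\ge2). \tag{3.10}
$$

## 4. The Local Moments of an Arbitrary State

In this section $\|\cdot\|$ denotes the norm of $L^2(\mathbb R)$. For real $f\in H^2(\mathbb R)$, let $I$ run over the components of the open set $\{f'\ne0\}$, and put

$$
m_I=\max_I|f'|,\qquad M(f)=\sum_I m_I^2 .
$$

**Lemma 3:** *For every $t>0$,*

$$
\int_{\{|f'|>t|f|\}}f'^2\,dx\le\frac{2M(f)}t,\qquad M(f)\le\int|f'f''|\,dx. \tag{4.1}
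$$

*If $f'=\sum_jw_j$ uniformly, with real $w_j\in H^1(\mathbb R)$, then*

$$
M(f)^{1/2}\le2\sum_j\left(\|w_j\|\,\|w_j'\|\right)^{1/2}. \tag{4.2}
$$

**Proof:** On $I$ the function $f$ is strictly monotone, and $|f'|>t|f|$ implies $|f|<m_I/t$. The contribution of $I$ to the first integral is therefore at most

$$
m_I\int_I|f'|\,\mathbf 1_{\{|f|<m_I/t\}}\,dx\le 2m_I^2/t .
$$

The function $f'^2$ vanishes at both ends of $I$, whether finite or infinite. Its total variation on $I$ is thus at least $2m_I^2$, which gives the second inequality.

Choose $x_I\in I$ with $|f'(x_I)|=m_I$, and let $y_I$ be the left end of $I$. Then $m_I=|f'(x_I)-f'(y_I)|$. For real numbers, $(a-b)^2\le2\big|a|a|-b|b|\big|$. Hence

$$
\sum_I|w_j(x_I)-w_j(y_I)|^2\le4\sum_I\int_I|w_jw_j'|\,dx\le4\|w_j\|\,\|w_j'\| .
$$

The triangle inequality in $\ell^2$ gives Eq. (4.2). ∎

Equation (4.2) is a form of the classical bound of quadratic variation by a Besov norm [17].

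**Proof of Eq. (3.4):** Let $\psi\in H^2(\mathbb R)$ be scalar. Apply Eq. (3.7) with $\varphi_t(s)=ts^2\mathbf 1_{\{|s|>t\}}$. By Eq. (4.1), $I_{\varphi_t}(f_\theta)\le2\int|f_\theta'f_\theta''|\,dx$.

For $v\ne0$, the variable $vT-u$ has density $\frac2\pi|v|^3\left(v^2+(s+u)^2\right)^{-2}$. Consequently

$$
\lim_{t\to\infty}\mathbb E_T\,\varphi_t(vT-u)=\frac4\pi|v|^3,
$$

and this also holds for $v=0$. Fatou's lemma now gives

$$
\int\rho\,|p_R|^3dx\le\int_0^\pi\!\!\int|f_\theta'f_\theta''|\,dx\,d\theta. \tag{4.3}
$$

For $\lambda>0$ we have $2|f'f''|\le\lambda f'^2+f''^2/\lambda$. Equation (3.8) and Lemma 1 then show that every state satisfies

$$
\mathbb E|p_R|^3\le\frac\pi4\left(\lambda\langle\hat p^2\rangle+\lambda^{-1}\langle\hat p^4\rangle\right).
$$

Minimizing over $\lambda$ gives Eq. (3.4). ∎

**Proof of the upper bounds in Eq. (3.3):** The case $q=2$ is Eq. (2.3). Let $2<q<3$, and put $\gamma=q-2$ and $\varepsilon=3-q$. We first show that real $f\in H^1(\mathbb R)$ satisfy

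$$
\int_{\{f\ne0\}}|f'|^q|f|^{2-q}dx\le\frac{C_0}{\varepsilon^2}\int|k|^q|\hat f|^2dk, \tag{4.4}
$$

with an absolute constant $C_0$. Set $N(t)=\big\|(|f'|-t|f|)_+\big\|$. For $a\ge0$ and $b>0$,

$$
\int_0^\infty\gamma t^{\gamma-1}(a-tb)_+^2\,dt=\frac{2}{q(q-1)}\,a^qb^{2-q}.
$$

So the left side of Eq. (4.4) is at most $3\int_0^\infty\gamma t^{\gamma-1}N(t)^2dt$.

For $j\in\mathbb Z$, let $f_j$ be the part of $f$ with frequencies $2^{j-1}<|k|\le2^j$, and let $b_j=\|f_j'\|$. For $2^{m-1}<t\le2^m$, write $f=f_<+f_>$ with $f_<=\sum_{j\le m}f_j$. Then

$$
(|f'|-t|f|)_+\le(|f_<'|-t|f_<|)_++|f_>'|+t|f_>|,\qquad t\|f_>\|\le\|f_>'\| .
$$

We have $\|f_j''\|\le2^jb_j$, and hence $\sup|f_j'|\le2^{j/2}b_j$. Lemma 3 therefore applies to $f_<$ with $w_j=f_j'$. It gives

$$
N(t)\le4S_m+2\Big(\sum_{j>m}b_j^2\Big)^{1/2},\qquad S_m=\sum_{j\le m}2^{(j-m)/2}b_j .
$$

We square this bound and integrate over each dyadic interval. The second term telescopes in $m$, and we obtain

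$$
\int_0^\infty\gamma t^{\gamma-1}N(t)^2dt\le32\sum_m2^{m\gamma}S_m^2+8\sum_j2^{j\gamma}b_j^2 .
$$

Now $2^{m\gamma/2}S_m=\sum_{j\le m}2^{-(m-j)\varepsilon/2}\,2^{j\gamma/2}b_j$. Young's convolution inequality gives

$$
\sum_m2^{m\gamma}S_m^2\le(1-2^{-\varepsilon/2})^{-2}\sum_j2^{j\gamma}b_j^2\le\frac{16}{\varepsilon^2}\sum_j2^{j\gamma}b_j^2 .
$$

Since $\sum_j2^{j\gamma}b_j^2\le2\int|k|^q|\hat f|^2dk$, Eq. (4.4) follows.

Lemmas 1 and 2 turn Eq. (4.4) into $\mathbb E|X|^q\le C_0\varepsilon^{-2}\langle|\hat p|^q\rangle$ for every state. By Eq. (3.9), $B_q\le C_0\varepsilon^{-2}$ and $A_q\le C_0\varepsilon^{-2}/\tau_q$. Finally, Eq. (3.1) gives $\tau_q\ge2/(\pi\varepsilon)$. ∎

Averaging over the direction $e$ shows that the inequalities of Theorem 1 also hold for the lengths of the full momentum vectors, with the same constants in every dimension.

## 5. Superoscillation and Backflow Revisited

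Under the weight $\cos^2Kx$, the logarithmic derivative of $\cos Kx$ has the law of $KT$. The next result says that this is the extreme case. Its proof is in Appendix A.

**Proposition 4:** *Let $f\in L^2(\mathbb R)$ be real, with $\hat f$ supported in $[-K,K]$. For every convex $\varphi\ge0$,*

$$
I_\varphi(f)\le\mathbb E\,\varphi(KT)\int f^2dx. \tag{5.1}
$$

**Proof of the upper bounds in Theorem 3:** Both $X$ and $T$ have mean zero. In part (a) we may therefore subtract a supporting affine function and assume $\varphi\ge0$. If a scalar $\psi$ has its spectrum in $[-K,K]$, then so does each $f_\theta$. Proposition 4 and Lemmas 1 and 2 give Eq. (3.5).

For part (b), apply Proposition 4 to $f_\theta'$ with $\varphi(s)=|s|$. This bounds $\int|f_\theta'f_\theta''|\,dx$ by $\frac{2K}\pi\|f_\theta'\|^2$. Equations (4.3) and (3.8) then give $\int\rho|p_R|^3dx\le K\|\psi'\|^2$, and Lemma 1 gives Eq. (3.6).

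In part (c), the bound for $p_R$ follows from (b) and Hölder's inequality. The other bounds follow from (a) with $\varphi(s)=|s|^q$, together with Eqs. (3.9) and (3.10). ∎

**The probability of superoscillation:** Multiplying $\psi$ by $e^{-ip_0e\cdot x}$ shifts both $p_R$ and the Copenhagen distribution by $-p_0$. Suppose that all measured momenta lie in $[p_0-K,p_0+K]$. Then Eq. (3.6) and Markov's inequality give

$$
\mathbb P\big(|p_R-p_0|\ge t\big)\le\frac{K\langle(\hat p-p_0)^2\rangle}{t^3}\le\Big(\frac Kt\Big)^3. \tag{5.2}
$$

Equation (2.3) gives only $(K/t)^2$. Appendix B shows that Eq. (5.2) is optimal up to an absolute factor for all $t\ge K$.

Equation (3.6) also limits the weighted superoscillations of Marrucci [11]. By Hölder's inequality, a mask that transmits a fraction $W$ of the probability has a mean local momentum within $KW^{-1/3}$ of $p_0$.

**The probability of backflow:** If all measured momenta lie in $[a,b]$ with $0<a<b$, then

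$$
\mathbb P(p_R\le0)\le\Big(\frac{b-a}{b+a}\Big)^3. \tag{5.3}
$$

This bounds the probability that the Bohmian particle is moving backward at a given instant. It is a different quantity from the time-integrated flux studied in [3]. When the Copenhagen distribution is conserved, as in free motion, these bounds hold at all times.

## 6. Conclusions

The nonlinear momentum operators of [4] were known to agree with the orthodox theory in the mean and to be bounded by it in the mean square. We have shown that the orthodox statistics control them at every order from two up to, but not including, three, and at no other order. The Bohmian part alone survives at third order, through the sharp inequalities (3.4) and (3.6). In particular, for $q\le3$ its $L^q(\rho)$ norm never exceeds the largest momentum that can be measured, although its values can.

Two constants remain undetermined. We have found the growth of $A_q$ and $B_q$ but not their exact values for $2<q<3$. Also, Eq. (3.6) concerns one component of the momentum. For a three-dimensional state with momentum in the ball of radius $K$, averaging over directions gives $\mathbb E|\mathbf p_R|^3\le\frac43K\langle|\hat{\mathbf p}|^2\rangle$. We do not know whether $4/3$ can be replaced by $1$.

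## Appendix A

We prove Proposition 4. By scaling, take $K=1$. A nonnegative convex function is an increasing limit of nonnegative, piecewise linear convex functions with finitely many corners. Each of these is a uniform limit of its mollifications. We may therefore assume that $\varphi\ge0$ is smooth and that $\varphi''$ has compact support.

**Step 1: An auxiliary differential equation.** Let $\mathcal Lu=((1+s^2)u')'-2u$. The equation $\mathcal Lu=0$ has the solutions

$$
u_\pm(s)=1+s\left(\arctan s\pm\frac\pi2\right),\qquad u_-(s)=u_+(-s).
$$

The function $u_+$ is strictly convex, and $u_+(s)\sim1/(3s^2)$ as $s\to-\infty$. Hence $u_+$ is positive and increasing, and $u_-$ is positive and decreasing. Also $(1+s^2)(u_+'u_--u_+u_-')=\pi$. Define

$$
U(s)=\frac1\pi\int u_+(\min(s,a))\,u_-(\max(s,a))\,\varphi''(a)\,da. \tag{A.1}
$$

Then $U\ge0$ is smooth and solves $\mathcal LU=-\varphi''$. At infinity, $U=O(s^{-2})$ and $U'=O(|s|^{-3})$. The ratio $U/u_+$ is nonincreasing and $U/u_-$ is nondecreasing, because this is true of the kernel for each $a$.

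**Step 2: A function with nonnegative real part.** For $\operatorname{Im}s<0$, put

$$
\Gamma(s)=\frac1{\pi i}\int\frac{Y(\sigma)}{s-\sigma}\,d\sigma,\qquad Y(\sigma)=\frac{U(\sigma)}{1+\sigma^2},\qquad H(s)=(1+is)\,\Gamma(s).
$$

Both $Y$ and $\sigma Y$ belong to $H^1(\mathbb R)$. Their Cauchy integrals therefore extend continuously to the closed half-plane and vanish at infinity. It follows that $H$ is continuous on the closed half-plane, including the point at infinity. For real $s$, the Plemelj formula gives

$$
\operatorname{Re}\big[(1-is)H(s)\big]=U(s), \tag{A.2}
$$

$$
\operatorname{Re}H(s)=\mathcal KU(s):=\frac{U(s)}{1+s^2}+\frac s\pi\,\mathrm{p.v.}\!\int\frac{U(\sigma)\,d\sigma}{(1+\sigma^2)(s-\sigma)}. \tag{A.3}
$$

We claim that $\mathcal KU\ge0$. We first compute $\mathcal Ku_+$, using the function

$$
H_+(s)=1+\frac{i\pi}2-\frac{is}{1-is}\log\frac{1+is}2 .
$$

It is holomorphic in the lower half-plane, because the logarithm vanishes at $s=-i$. On the real line, $\operatorname{Re}[(1-is)H_+]=u_+$. The quotient $H_+/(1+is)$ is $O(|s|^{-1}\log|s|)$ at infinity, so it lies in the Hardy space of the half-plane. Its real part on the line is $u_+/(1+s^2)$, so it equals the Cauchy integral of that function. Therefore

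$$
\mathcal Ku_+(s)=\operatorname{Re}H_+(s)=1+\frac{s\arctan s+s^2\log\left(\tfrac12\sqrt{1+s^2}\right)}{1+s^2}\ge1-\log2>0. \tag{A.4}
$$

By reflection, $\mathcal Ku_-(s)=\mathcal Ku_+(-s)>0$.

Fix $s\ge0$ and let $c=U(s)/u_+(s)\ge0$. By Step 1, $U-cu_+$ is nonnegative to the left of $s$, zero at $s$, and nonpositive to the right. Equation (A.3) then gives $\mathcal KU(s)\ge c\,\mathcal Ku_+(s)\ge0$. For $s\le0$ the same argument applies with $u_-$. This proves the claim. By the minimum principle, $\operatorname{Re}H\ge0$ throughout the lower half-plane.

**Step 3: Periodic functions with real zeros.** Let $L=2\pi n$. In this step $f$ is a real trigonometric polynomial of degree $n$ in $x/n$, with $2n$ simple real zeros $x_j$ in a period. Its logarithmic derivative

$$
s(\zeta)=\frac{f'(\zeta)}{f(\zeta)}=\frac1{2n}\sum_{j=1}^{2n}\cot\frac{\zeta-x_j}{2n}
$$

maps the upper half-plane into the lower one. Hence $H(s(\zeta))$ is holomorphic, bounded and $L$-periodic in the upper half-plane. It is continuous up to the real axis, and its real part is nonnegative.

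Put $Q(\zeta)=e^{i\zeta}(f'-if)$. This is a polynomial in $e^{i\zeta/n}$. So $Q$ is bounded in the upper half-plane, and $Q'=e^{i\zeta}(f''+f)$ decays exponentially as $\operatorname{Im}\zeta\to\infty$. Green's theorem on a half-strip of width $L$ gives

$$
\int_0^LH(s)\,\overline Q\,Q'\,dx=2i\int_0^\infty\!\!\int_0^LH(s)\,|Q'|^2\,dx\,dy .
$$

On the real axis, $\overline QQ'=f(f''+f)(s+i)$. Taking imaginary parts and using Eq. (A.2), we obtain

$$
\int_0^Lf(f''+f)\,U(f'/f)\,dx=2\int_0^\infty\!\!\int_0^L\operatorname{Re}H(s)\,|Q'|^2\,dx\,dy\ge0. \tag{A.5}
$$

Let $V(s)=\int_{-\infty}^sU$, which is bounded, and set $\tilde\varphi=2sV-(1+s^2)U$. Then $\tilde\varphi''=-\mathcal LU=\varphi''$, so $\varphi=\tilde\varphi+\alpha+\beta s$ for some constants $\alpha,\beta$. Since

$$
\frac{\tilde\varphi}{(1+s^2)^2}=-\Big(\frac V{1+s^2}\Big)',
$$

we have $\mathbb E\,\tilde\varphi(T)=0$, and therefore $\alpha=\mathbb E\,\varphi(T)$. Away from the zeros of $f$,

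$$
f^2\tilde\varphi(f'/f)=\big(f^2V(f'/f)\big)'-f(f''+f)\,U(f'/f).
$$

The function $f^2V(f'/f)$ is continuous and periodic, and $\int_0^Lff'\,dx=0$. Equation (A.5) thus yields

$$
\int_0^Lf^2\varphi(f'/f)\,dx\le\mathbb E\,\varphi(T)\int_0^Lf^2dx. \tag{A.6}
$$

**Step 4: Passage to the line.** Now let $f$ be as in Proposition 4. Put $F=f^2$ and

$$
F_n(x)=n^{-2}+\sum_{j\in\mathbb Z}F(x+jL).
$$

The transform $\hat F$ is supported in $[-2,2]$. Thus $F_n$ is a strictly positive trigonometric polynomial in $x/n$ of degree at most $2n$. By the Fejér–Riesz theorem, $F_n=|P(e^{ix/n})|^2$, where $P$ is a polynomial of degree at most $2n$ with no zeros in the closed unit disk.

Let $G(x)=e^{-ix}P(e^{ix/n})$. Each zero $w_j$ of $P$ satisfies $\operatorname{Re}\frac{w}{w-w_j}<\frac12$ for $|w|=1$. Hence $(\arg G)'<0$. Over one period, $\arg G$ decreases by exactly $2\pi n$. It follows that $g_1=\operatorname{Re}G$ and $g_2=\operatorname{Im}G$ each have $2n$ simple zeros in a period. Both have degree at most $n$, so both are functions of the kind treated in Step 3.

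We have $F_n=g_1^2+g_2^2$, and $F_n'/(2F_n)$ is the average of the $g_i'/g_i$ with weights $g_i^2/F_n$. Jensen's inequality and Eq. (A.6) give

$$
\int_{-L/2}^{L/2}F_n\,\varphi\Big(\frac{F_n'}{2F_n}\Big)dx\le\mathbb E\,\varphi(T)\Big(\int f^2dx+\frac{2\pi}n\Big).
$$

Since $F$ and $F'$ are integrable, $F_n\to F$ and $F_n'\to F'$ in $L^1_{\rm loc}$. Fatou's lemma along an almost everywhere convergent subsequence proves Eq. (5.1). ∎

## Appendix B

We prove the lower bounds using scalar functions on the line. The inequalities being tested are homogeneous, so normalization is unnecessary. We write $J=\operatorname{Im}(\bar\psi\psi')=\rho\,p_R$.

**Theorem 1 for $q<2$:** Let $\chi$ be a normalized real Schwartz function with spectrum in $[-\delta,\delta]$. Put $\psi=\chi(x)(1+\eta e^{ix/\eta})$. Then

$$
p_R+ip_I=-i\frac{\chi'}\chi+\frac{e^{ix/\eta}}{1+\eta e^{ix/\eta}} .
$$

Let $\eta\to0$ and average over the fast oscillation. The lower limits of $\mathbb E|p_R|^q$ and $\mathbb E|p_I|^q$ are both at least

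$$
\min_{b\in\mathbb R}\frac1{2\pi}\int_0^{2\pi}|b+\sin y|^q\,dy>0 .
$$

On the other hand, $\langle|\hat p|^q\rangle\le\delta^q+\eta^2(\delta+1/\eta)^q\to\delta^q$. Since $\delta$ is arbitrary, $A_q=B_q=\infty$.

**Theorem 1 for $q\ge2$:** Let $\lambda\ge1$ and $\Lambda=e^\lambda$, and put

$$
f(x)=\int_1^\Lambda\frac{\sin kx}{k^2}\,dk .
$$

For $|x|\le1/\Lambda$ we have $\lambda/2\le f'\le\lambda$ and $|f|\le\lambda|x|$. Also

$$
\int|k|^q|\hat f|^2dk=\pi\int_1^\Lambda k^{q-4}dk\le\pi\lambda\max(1,\Lambda^{q-3}). \tag{B.1}
$$

For $\psi=f$,

$$
\int\rho|p_I|^qdx\ge2^{1-q}\lambda^2\int_0^{1/\Lambda}x^{2-q}dx .
$$

This is infinite for $q\ge3$. For $q<3$, the choice $\lambda=1/(3-q)$ gives $\Lambda^{q-3}=e^{-1}$, and hence $B_q\ge c(3-q)^{-2}$.

Next take $\psi=f+i\eta e^{-x^2}$ with $\eta=\lambda/\Lambda\le1$. For $|x|\le1/\Lambda$,

$$
\rho\le2\eta^2,\qquad |J|=\eta e^{-x^2}(f'+2xf)\ge\eta\lambda/4 .
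$$

Consequently

$$
\int\rho|p_R|^qdx=\int\frac{|J|^q}{\rho^{q-1}}\,dx\ge2^{2-3q}\lambda^2\Lambda^{q-3}.
$$

The Gaussian adds at most a constant, depending only on $q$, to Eq. (B.1). Thus $A_q\ge c_q\,\lambda\min(1,\Lambda^{q-3})$, where $c_q>0$ is bounded below on $[2,3]$. For $q<3$, take $\lambda=1/(3-q)$ to get $A_q\ge c/(3-q)$. For $q\ge3$, let $\lambda\to\infty$ to get $A_q=\infty$.

**Theorem 2:** Let $f\in H^2(\mathbb R)$ be real, with $f(0)=0$ and $a=f'(0)\ne0$. Put $\psi=f+i\eta e^{-x^2}$, which tends to $f$ in $H^2$ as $\eta\to0$. The substitution $x=\eta y$ and Fatou's lemma give

$$
\liminf_{\eta\to0}\int\frac{|J|^3}{\rho^2}\,dx\ge\int\frac{|a|^3\,dy}{(1+a^2y^2)^2}=\frac\pi2a^2 .
$$

Any admissible constant in Eq. (3.4) is therefore at least $\frac\pi2\,f'(0)^2/(\|f'\|\,\|f''\|)$. Now choose

$$
f(x)=\int_\delta^\infty\frac{\sin kx}{k(1+k^2)}\,dk .
$$

As $\delta\to0$, each of $f'(0)$, $\|f'\|$ and $\|f''\|$ tends to $\pi/2$. The ratio $f'(0)^2/(\|f'\|\,\|f''\|)$ thus tends to $1$.

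**Theorem 3 and Eq. (5.2):** Let $\chi\ne0$ be a real Schwartz function with spectrum in $[-1,1]$, and put

$$
\psi(x)=\chi(\delta x)(\cos x+i\eta\sin x),\qquad 0\le\eta\le1. \tag{B.2}
$$

The spectrum lies in $[-1-\delta,1+\delta]$. A dilation moves it into $[-K,K]$ and multiplies the local momenta by $K/(1+\delta)$. Write $D=\cos^2x+\eta^2\sin^2x$. As $\delta\to0$, the expectation of a bounded periodic function with period $\pi$ tends to its average over a period with weight $D$.

For $\eta=1$ we have $p_R\equiv1$. This gives the value $K^q$ in part (c) and shows that the constants in part (b) are sharp.

For $0<\eta<1$ we have $p_R=\eta/D$. On the set $|\cos x|\le\eta$,

$$
\eta^2\le D\le2\eta^2,\qquad p_R\ge\frac1{2\eta}.
$$

This set occupies a fraction at least $2\eta/\pi$ of a period, and the mean of $D$ is at most $1$. Its limiting probability is therefore at least $2\eta^3/\pi$. Letting $\eta\to0$ shows that every moment of order $q>3$ is unbounded. Taking $\eta=K/(4t)$ shows that Eq. (5.2) is optimal up to an absolute factor.

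For $\eta=0$ we have $p_R=0$ and $p_I=\tan x-\delta\,\chi'(\delta x)/\chi(\delta x)$. As $\delta\to0$, both $p_I$ and $X=-p_I$ converge in law to $T$. Fatou's lemma shows that the bound (3.5) is approached for every convex $\varphi$. It also gives the remaining suprema in part (c), since $\mathbb E|T|^q=\infty$ for $q\ge3$. ∎
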